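\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
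\DeclareMathOperator{\PicCell}{PicCell}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\UP}{{\textstyle\prod}_{\cF}}
\newcommand{\PP}[1]{{\textstyle\prod}_{\cF}^{#1}}

\begin{document}

\title[Asymptotic algebraicity via rational weights]{A short proof that chromatic homotopy theory\\ is asymptotically algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthel, Schlank, and Stapleton proved that the $E(n,p)$-local categories and Franke's algebraic categories have the same $\Pic$-generated protoproduct at every non-principal ultrafilter on the primes. We give a short proof of their theorem. At each prime, both categories receive a symmetric monoidal functor from the modules over a single filtered ring spectrum. If the filtration is indexed by the rational numbers, then the ultraproduct of these module categories has a subcategory that is identified with both sides. Finding it amounts to extending a homomorphism of abelian groups.
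\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\paragraph{\bf Motivation and background}
Let $\Sp_{n,p}$ be the $\infty$-category of spectra local with respect to Morava $E$-theory $E=E_{n,p}$ of height $n$ at the prime $p$. When $p$ is large compared to $n$, the $E$-based Adams spectral sequence of the sphere is too sparse to have differentials, and one expects $\Sp_{n,p}$ to be close to an algebraic category. Following Bousfield's work at height one \cite{Bou85}, Franke \cite{Fra96} proposed the derived category $\Fr_{n,p}$ of quasi-periodic complexes of $E_0E$-comodules for this role. His comparison had a gap, found by Patchkoria \cite{Pat17}. Barthel, Schlank, and Stapleton then showed that the two theories agree in the limit $p\to\infty$, in the following sense.

\begin{thm*}[{\cite{BSS20}}]
Let $n\ge 0$ and let $\cF$ be a non-principal ultrafilter on the set of primes. There is a symmetric monoidal equivalence of compactly generated $\Q$-linear stable $\infty$-categories
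\[
\PP{\Pic}\Sp_{n,p}\simeq \PP{\Pic}\Fr_{n,p}.
\]
\end{thm*}

Here $\PP{\Pic}$ denotes the part of the ultraproduct generated by the invertible objects. The original proof has two main components. The first is the formality of the cosimplicial $\bE_\infty$-ring $\UP E^{\otimes\bullet+1}$, which rests on an arithmetic fracture square, a rational formality theorem, and a coherent weight decomposition for an action of $C_{p-1}$. The second is a descent theorem for protoproducts of $\infty$-categories and for their Picard spectra.

Statements at finite primes came later. Pstr\k{a}gowski \cite{Pst21} and Patchkoria--Pstr\k{a}gowski \cite{PP26} constructed equivalences of homotopy categories, without regard to tensor products. Barkan \cite{Bar23} proved that the homotopy $k$-categories of $\Sp_{n,p}$ and $\Fr_{n,p}$ are symmetric monoidally equivalent if $2p>n^2+(k+3)n+k+1$, by developing an operadic form of Goerss--Hopkins obstruction theory. Letting $k$ grow with $p$ gives a second proof of the theorem above.

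This note gives a third proof, which needs no formality theorem, no descent for categories, and no obstruction theory. From \cite{BSS20} we take only definitions.\\

\paragraph{\bf In more detail}
Consider the filtered $\bE_\infty$-ring $\Phi$ with $\Phi^w=\Tot\tau_{\ge w}(E^{\otimes\bullet+1})$. Its colimit is the $E$-local sphere, and its associated graded is the endomorphism ring of the unit of $\Fr_{n,p}$. For large $p$ we thus have symmetric monoidal functors
\[
\Sp_{n,p}\longleftarrow \Mod_\Phi\longrightarrow \Fr_{n,p}.
\]
The middle category has a sphere $\Sigma^t\Phi(w)$ for each dimension $t$ and weight $w$, and both functors forget the weight. We would like to select one weight $\lambda(t)$ for each dimension, in such a way that both functors are fully faithful on the selected spheres.

Put $q=2p-2$. The homotopy groups of the unit, on either side, occur in clusters of bounded width just below the multiples $j$ of $q$, and for $t$ in the cluster at $j$ the correct weight is $j$. The selected spheres are closed under tensor products and suspensions if $\lambda$ is additive and $\lambda(1)=0$. So we need
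\[
\lambda(t+t')=\lambda(t)+\lambda(t'),\qquad \lambda(1)=0,\qquad \lambda(j)=j\ \text{ for all multiples $j$ of $q$}.
\]
At a fixed prime these conditions are contradictory. In the ultraproduct, however, $q$ is an infinite integer, so its multiples meet $\Z$ only in $0$. If we allow rational weights, then $\lambda$ exists because divisible groups are injective. The selected spheres generate a \emph{full} symmetric monoidal subcategory, so there is no coherence left to check.\\

\paragraph{\bf Outline of the results and proof}
Section~\ref{sec:rec} recalls protoproducts and filtered spectra. Section~\ref{sec:sparse} carries out the argument above for any family of cosimplicial $\bE_\infty$-rings whose cohomology is bounded and increasingly sparse. Section~\ref{sec:alg} identifies the two resulting categories with those in the theorem.

Much of the setting is borrowed. That growing sparseness should force algebraicity in the ultraproduct is the insight of \cite{BSS20}. Filtered rings such as $\Phi$ were used by Gheorghe--Isaksen--Krause--Ricka \cite{GIKR22}, and their modules model Pstr\k{a}gowski's synthetic spectra \cite{Pst23}; see \cite[Appendix C]{BHS20} and \cite{BvN25}. The view of $\Sp_{n,p}$ and $\Fr_{n,p}$ as the two fibers of one filtered deformation is central to \cite{Bar23}, which is the closest earlier work. The Picard groups that we need were computed by Hovey--Sadofsky \cite{HSa99} and Heard \cite{Hea22}; we include a short proof. What appears to be new is the use of rational weights and of the homomorphism $\lambda$. The method is specific to the protoproduct and does not recover the results at finite primes.\\

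\paragraph{\bf Conventions}
\begin{itemize}
\item We write $\Map$ for mapping spaces, $\Hom$ for mapping spectra, and $[X,Y]$ for $\pi_0\Map(X,Y)$. Complexes are graded homologically.
\item A \emph{tensor category} is a compactly generated stable symmetric monoidal $\infty$-category $\cC$ whose tensor product preserves colimits in each variable, and whose subcategory $\cC^\omega$ of compact objects contains the unit $\one$ and is closed under tensor products.
\item Given an ultrafilter $\cF$ on a set $I$, ``for almost all $i$'' means for all $i$ in some member of $\cF$. We put $\Z^\cF=\UP\Z$ and $\Q^\cF=\UP\Q$, and regard $\Z\subseteq\Z^\cF\subseteq\Q^\cF$ as subgroups.
\end{itemize}

\section{Recollections}\label{sec:rec}

\subsection{Ultraproducts and protoproducts}
Let $(\cC_i)_{i\in I}$ be tensor categories and let $\cF$ be an ultrafilter on $I$. The ultraproduct
\[
\UP\cC_i^\omega=\colim_{U\in\cF}\,{\textstyle\prod}_{i\in U}\,\cC_i^\omega
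\]
is a small stable symmetric monoidal $\infty$-category. Its objects are families $[X_i]$, and tensor products and cofibers are formed coordinatewise. Mapping spaces in a product or a filtered colimit of $\infty$-categories are the products or filtered colimits of the mapping spaces. Hence, for $X=[X_i]$ and $Y=[Y_i]$,
\begin{equation}\label{eq:hom}
[X,Y]\cong\UP[X_i,Y_i].
\end{equation}
For $t=[t_i]\in\Z^\cF$ we have the \emph{sphere} $S^t=[\Sigma^{t_i}\one]$.

An object of $\cC_i$ \emph{has at most one cell} if it is zero or invertible. For $k\geq 2$, it \emph{has at most $k$ cells} if it is the cofiber of a map between objects with at most $k_1$ and at most $k_2$ cells, where $k_1,k_2\ge1$ and $k_1+k_2\le k$. Let $\PicCell_k\cC_i\subseteq\cC_i^\omega$ consist of the retracts of such objects.

\begin{defn}[{\cite[Section 3]{BSS20}}]
The \emph{$\Pic$-generated protoproduct} is
\[
\PP{\Pic}\cC_i=\Ind\big(\colim_k\UP\PicCell_k\cC_i\big),
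\]
with the symmetric monoidal structure inherited from $\UP\cC_i^\omega$.
\end{defn}

For $\bE_\infty$-rings $R_i$, we write $\PP{\flat}\Mod_{R_i}$ for the $\Ind$-completion of the thick subcategory of $\UP\Mod_{R_i}^\omega$ generated by the spheres $S^t$, $t\in\Z^\cF$.

\begin{lem}\label{lem:proto}
Suppose that, for almost all $i$, every invertible object of $\cC_i$ is a shift of $\one$. Then there is a symmetric monoidal equivalence
\[
\PP{\Pic}\cC_i\simeq\PP{\flat}\Mod_{\End(\one_{\cC_i})}.
\]
\end{lem}

\begin{proof}
Let $\cU$ be the union of the full subcategories $\UP\PicCell_k\cC_i$ of $\UP\cC_i^\omega$. It is closed under shifts, and under retracts by \eqref{eq:hom}. It is closed under cofibers, because the cofiber of a map in $\PicCell_k\cC_i$ lies in $\PicCell_{2k}\cC_i$. So $\cU$ is thick, and it contains the spheres.

Conversely, if each $X_i$ has at most $k$ cells, then $[X_i]$ lies in the thick subcategory generated by the spheres. For $k=1$ this is the hypothesis. For $k>1$ it follows by induction, since one of the finitely many pairs $(k_1,k_2)$ occurs for almost all $i$. Passing to retracts, we see that $\cU$ is the thick subcategory generated by the spheres.

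Finally, Morita theory \cite[Section 7.1.2]{HA} identifies $\Mod^\omega_{\End(\one)}$, symmetric monoidally, with the thick subcategory of $\cC_i^\omega$ generated by $\one$. By \eqref{eq:hom}, the ultraproduct of these embeddings is again the embedding of a thick subcategory, and it preserves the spheres.
\end{proof}

\subsection{Filtered and graded spectra}
All filtrations and gradings are indexed by the rational numbers. Let
\[
\Fil=\Fun((\Q,\le)^{\mathrm{op}},\Sp)\qquad\text{and}\qquad\Gr=\Fun(\Q^{\mathrm{disc}},\Sp),
\]
with the Day convolution products. We write $X^w$ for the value of $X$ in \emph{weight} $w$. The objects $S(w)\in\Fil$ corepresenting $X\mapsto X^w$ are compact generators, and $S(w)\otimes S(w')\simeq S(w+w')$.

A symmetric monoidal functor from $(\Q,\le,+)$ to a tensor category extends uniquely, along $w\mapsto S(w)$, to a colimit preserving symmetric monoidal functor on $\Fil$ \cite[Sections 4.8.1 and 4.8.2]{HA}. The constant functor at the sphere spectrum extends to
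\[
\colim\colon\Fil\to\Sp.
\]
There is also a symmetric monoidal functor from $(\Q,\le,+)$ to the ordinary category of $\Q$-graded pointed sets, which sends $w$ to $S^0$ placed in weight $w$ and all non-identity arrows to zero. Its composite with $\Sigma^\infty$ extends to
\[
\gr\colon\Fil\to\Gr.
\]
Applying $\gr$ to maps $S(w)\to X$ gives natural multiplicative maps $X^w\to\gr^wX$. They induce equivalences
\begin{equation}\label{eq:gr}
\cofib(\colim_{v>w}X^v\to X^w)\simeq\gr^wX,
\end{equation}
since both sides preserve colimits and the claim is clear for the generators $S(u)$. The direct sum functor $\bigoplus\colon\Gr\to\Sp$ is symmetric monoidal as well.

For a spectrum $Y$ and $w\in\Q$, put $\tau_{\ge w}Y=\tau_{\ge\lceil w\rceil}Y$. The filtered spectra $X$ with $\pi_kX^w=0$ for all $k<w$ form a symmetric monoidal subcategory of $\Fil$, and $\tau_{\ge\star}\colon\Sp\to\Fil$ is right adjoint to the restriction of $\colim$ to this subcategory. Thus $\tau_{\ge\star}$ is lax symmetric monoidal. By \eqref{eq:gr}, the spectrum $\gr^w\tau_{\ge\star}Y$ is $\Sigma^wH\pi_wY$ for $w\in\Z$, and is zero otherwise.

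Call $X\in\Gr$ \emph{pure} if $\pi_kX^w=0$ whenever $k\ne w$, and write $\pi X$ for the graded abelian group $(\pi_jX^j)_{j\in\Z}$. For an $\bE_\infty$-ring $A$, the algebra $\gr\tau_{\ge\star}A$ is pure and its $\pi$ is the ring $\pi_*A$. We will use the following standard fact.

\begin{lem}\label{lem:pure}
The functor $\pi$, from pure objects of $\CAlg(\Gr)$ to graded commutative rings, is fully faithful.
\end{lem}

\begin{proof}
Let $X_1,\dots,X_r$ and $Y$ be pure, with $r\ge0$. The weight $j$ part of $X_1\otimes\dots\otimes X_r$ is $j$-connective, and its $\pi_j$ is the degree $j$ part of $\pi X_1\otimes\dots\otimes\pi X_r$. Since $Y^j$ is $j$-truncated, $\Map(X_1\otimes\dots\otimes X_r,Y)$ is the discrete set of graded homomorphisms $\pi X_1\otimes\dots\otimes\pi X_r\to\pi Y$. So the lax symmetric monoidal functor $\pi$ restricts to a fully faithful map of $\infty$-operads on the pure objects. It is therefore fully faithful on commutative algebras.
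\end{proof}

\section{Sparseness}\label{sec:sparse}

This section contains the main argument. To a cosimplicial $\bE_\infty$-ring $A^\bullet$ we attach the groups $H^{s,t}=H^s(\pi_tA^\bullet)$, the filtered $\bE_\infty$-ring $\Phi=\Tot\tau_{\ge\star}A^\bullet$, and the two $\bE_\infty$-rings
\[
R=\Tot A^\bullet\qquad\text{and}\qquad R^{\alg}={\textstyle\bigoplus}\Tot\big(\gr\tau_{\ge\star}A^\bullet\big).
\]
For integers $q>d\ge0$, we say that $A^\bullet$ is \emph{$(d,q)$-sparse} if $H^{s,t}=0$ unless $s\le d$ and $q$ divides $t$.

\begin{thm}\label{thm:sparse}
Let $\cF$ be an ultrafilter on $I$, let $d\geq 0$, and let $A_i^\bullet$ be a $(d,q_i)$-sparse cosimplicial $\bE_\infty$-ring for each $i\in I$. Suppose that, for every integer $N$, we have $q_i>N$ for almost all $i$. Then there is a symmetric monoidal equivalence
\[
\PP{\flat}\Mod_{R_i}\simeq\PP{\flat}\Mod_{R_i^{\alg}}.
\]
\end{thm}

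\subsection{A single cosimplicial ring}

\begin{lem}\label{lem:fibers}
The canonical maps $\colim\Phi\to R$ and $\bigoplus\gr\Phi\to R^{\alg}$ are equivalences of $\bE_\infty$-rings.
\end{lem}

\begin{proof}
The cofiber of $\Phi^w\to R$ is $\Tot\tau_{<w}A^\bullet$. Its homotopy lies in degrees less than $w$, so it vanishes in the colimit as $w\to-\infty$. For the second map, note that $\Phi$ and all the $\tau_{\ge\star}A^k$ are constant on the intervals $(j-1,j]$ with $j\in\Z$. For such a filtered spectrum $X$, \eqref{eq:gr} says that $\gr^jX=\cofib(X^{j+1}\to X^j)$ for $j\in\Z$ and that $\gr^wX=0$ for $w\notin\Z$. These formulas commute with $\Tot$.
\end{proof}

Let $\cM=\Mod_\Phi(\Fil)^\omega$. This is the thick subcategory generated by the invertible modules $\Phi(w)=\Phi\otimes S(w)$. By Lemma~\ref{lem:fibers}, the functors $\colim$ and $\bigoplus\gr$ induce exact symmetric monoidal functors
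\begin{equation}\label{eq:span}
\Mod_R^\omega\longleftarrow\cM\longrightarrow\Mod_{R^{\alg}}^\omega.
\end{equation}
Both send $\Sigma^t\Phi(w)$ to $\Sigma^t\one$. On the group $[\Sigma^t\Phi(w),\Phi]=\pi_t\Phi^w$ they induce the maps
\begin{equation}\label{eq:maps}
\pi_tR\longleftarrow\pi_t\Phi^w\longrightarrow\pi_tR^{\alg}
\end{equation}
given by $\Phi^w\to\colim\Phi$ and by $\Phi^w\to\gr^w\Phi\to\bigoplus\gr\Phi$.

\begin{lem}\label{lem:window}
Let $A^\bullet$ be $(d,q)$-sparse, $t\in\Z$, and $w\in\Q$. Both maps in \eqref{eq:maps} are bijective in each of the following cases:
\begin{enumerate}
\item[(a)] $w$ is a multiple of $q$ lying in the interval $[t,t+d]$;
\item[(b)] the interval $[t,t+d]$ contains no multiple of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The spectra $R$, $\Phi^w$, and $\gr^w\Phi$ are the totalizations of $A^\bullet$, $\tau_{\ge w}A^\bullet$, and $\gr^w\tau_{\ge\star}A^\bullet$. The $E_2$-pages of their Bousfield--Kan spectral sequences consist of the groups $H^{s,j}$ with $j$ arbitrary, with $j\ge w$, and with $j=w$, respectively. The maps between these pages are the evident inclusion and projection.

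A differential $d_r$ with $r\ge2$ raises $s$ by $r$ and $j$ by $r-1$. It can be nonzero only if $r\le d$ and $q$ divides $r-1$, which is impossible as $q>d$. So the spectral sequences collapse, and they converge strongly.

The group $H^{s,j}$ contributes to $\pi_{j-s}$. Hence only multiples $j$ of $q$ in $[t,t+d]$ contribute to $\pi_t$, and there is at most one such $j$. In case (b), all three groups in \eqref{eq:maps} vanish. In case (a), the maps identify each of $\pi_tR$, $\pi_t\Phi^w$, and $\pi_t\gr^w\Phi$ with $H^{w-t,w}$, while $\pi_t\gr^v\Phi=0$ for $v\ne w$.
\end{proof}

\subsection{The choice of weights}
We now work in the situation of Theorem~\ref{thm:sparse}, and put $q=[q_i]\in\Z^\cF$.

\begin{lem}\label{lem:lambda}
There is a group homomorphism $\lambda\colon\Z^\cF\to\Q^\cF$ that is zero on $\Z$ and satisfies $\lambda(j)=j$ for all $j\in q\Z^\cF$.
\end{lem}

\begin{proof}
An integer in $q\Z^\cF$ is divisible by $q_i$ for almost all $i$, so it is zero. Thus the sum $\Z+q\Z^\cF$ is direct, and the two conditions define a homomorphism on it. This extends to $\Z^\cF$ because $\Q^\cF$ is divisible, hence injective.
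\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
The ultraproduct of the diagrams \eqref{eq:span} is a pair of exact symmetric monoidal functors
\[
\UP\Mod^\omega_{R_i}\longleftarrow\UP\cM_i\longrightarrow\UP\Mod^\omega_{R_i^{\alg}}.
\]
Let $\rho$ be either one of them, and fix $\lambda$ as in Lemma~\ref{lem:lambda}. For $t=[t_i]\in\Z^\cF$, write $\lambda(t)=[w_i]$ and set
\[
L_t=[\Sigma^{t_i}\Phi_i(w_i)]\in\UP\cM_i.
\]
Then $\rho(L_t)\simeq S^t$. Since $\lambda$ is additive and vanishes on $\Z$, we have
\[
L_t\otimes L_{t'}\simeq L_{t+t'}\qquad\text{and}\qquad L_k\simeq\Sigma^k\one\quad\text{for }k\in\Z.
\]
So the thick subcategory $\cT\subseteq\UP\cM_i$ generated by the $L_t$ contains the unit and is closed under tensor products.

We claim that $\rho$ is fully faithful on $\cT$. As $\rho$ is exact, it is enough to check this on the groups $\pi_k\Hom(L_t,L_{t'})$. Tensoring with $L_{-t'}$ identifies such a group with $[L_{t-t'+k},\one]$, compatibly with $\rho$. It therefore suffices to show that
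\[
\rho\colon[L_t,\one]\longrightarrow[S^t,\one]
\]
is bijective for every $t\in\Z^\cF$. By \eqref{eq:hom}, this map is the ultraproduct of the maps \eqref{eq:maps} for the pairs $(t_i,w_i)$. Because $\cF$ is an ultrafilter, there are two cases.

If $[t_i,t_i+d]$ contains no multiple of $q_i$ for almost all $i$, then Lemma~\ref{lem:window}(b) applies for almost all $i$. Otherwise, $[t_i,t_i+d]$ contains a multiple $j_i$ of $q_i$ for almost all $i$. Then $j=[j_i]$ lies in $q\Z^\cF$, and $j-t$ lies in the finite set $\{0,\dots,d\}\subseteq\Z$. Hence $\lambda(t)=\lambda(j)=j$. This says that $w_i=j_i$ for almost all $i$, so Lemma~\ref{lem:window}(a) applies. The claim follows.

We obtain fully faithful, colimit preserving, symmetric monoidal functors
\[
\PP{\flat}\Mod_{R_i}\longleftarrow\Ind(\cT)\longrightarrow\PP{\flat}\Mod_{R_i^{\alg}}.
\]
Their images contain the compact generators $S^t$, so both are equivalences.
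\end{proof}

\begin{rem}
Integer weights would not suffice in general. The group $\Z^\cF/\Z$ is divisible and $\lambda(q)=q$, so $\lambda$ can take values in $\Z^\cF$ only if $q$ is divisible by every positive integer.
\end{rem}

\section{Algebraicity}\label{sec:alg}

We now deduce the theorem of the introduction. Until Section~\ref{ssec:main}, fix $n\ge0$ and a prime $p$, put
\[
d=n^2+n\qquad\text{and}\qquad q=2p-2,
\]
and assume that $q>d$. This implies $p>n+1$.

\subsection{The $E$-local categories}
Morava $E$-theory $E=E_{n,p}$ is an $\bE_\infty$-ring \cite{GH04} with $E_*=E_0[u^{\pm1}]$ and $|u|=2$. For $n\ge1$ we have $E_0=W(k)[[u_1,\dots,u_{n-1}]]$ for a perfect field $k$ of characteristic $p$. For $n=0$, the ring $E_0$ is a field of characteristic zero. For an $E_0E$-comodule $N$, write $H^s(N)=\Ext^s_{E_0E}(E_0,N)$. Each graded piece $M_t$ of a graded $E_*E$-comodule $M$ is an $E_0E$-comodule, and $H^s(M_t)=\Ext^{s,t}_{E_*E}(E_*,M)$.

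We use four standard facts.
\begin{enumerate}
\item[(F1)] $\Sp_{n,p}$ is a tensor category, and $X\simeq\Tot(E^{\otimes\bullet+1}\otimes X)$ for every $E$-local spectrum $X$. This is due to Hopkins and Ravenel \cite[Chapter 8]{Rav92}; see also \cite[Section 4]{Mat16}.
\item[(F2)] For every comodule $N$, we have $H^s(N)=0$ for $s>d$. This is a consequence of Morava's vanishing theorem; see \cite[Theorem 5.1]{HSa99} and \cite[Theorem 2.4]{Pst21}.
\item[(F3)] $H^s(\pi_tE)=0$ unless $q$ divides $t$. Indeed, by \cite[Theorem C]{HSt05} these groups may be computed with Johnson--Wilson theory $E(n)$ in place of $E$, and $E(n)_*E(n)$ is concentrated in degrees divisible by $q$.
\item[(F4)] If $B$ is an even periodic $\bE_\infty$-ring and $\pi_0B$ is a complete regular local ring, then every invertible $B$-module is a shift of $B$. See \cite{BR05} or \cite[Theorem 2.4.6]{MS16}.
\end{enumerate}
For $n=0$, the first three amount to faithfully flat descent along $\Q\to E_*$.

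From now on, $A^\bullet=E^{\otimes\bullet+1}$. Recall that $E_*\to E_*(A^\bullet)$ is the cobar resolution of $E_*$. That is, the associated augmented complex is exact, and $E_*(A^k)$ is an extended comodule, with primitives $\pi_*A^k$ and with no higher cohomology. In particular $H^{s,t}=H^s(\pi_tE)$. So (F2) and (F3) say that $A^\bullet$ is $(d,q)$-sparse, and (F1) gives
\begin{equation}\label{eq:top}
\End(\one_{\Sp_{n,p}})\simeq\Tot A^\bullet=R.
\end{equation}

\subsection{Franke's category}
Let $\cD$ be the derived $\infty$-category of $E_0E$-comodules, with the derived tensor product. The localization functor from chain complexes to $\cD$ is lax symmetric monoidal \cite[Theorem A.7]{NS18}, and so is
\[
\Gamma=\Hom_{\cD}(E_0,-)\colon\cD\to\Sp.
\]
Let $P=\bigoplus_j(\pi_jE)[j]$ be the graded ring $E_*$, viewed as a commutative differential graded algebra in comodules with zero differential. Franke's category $\Fr_{n,p}$ is obtained by inverting the quasi-isomorphisms of complexes that are $2$-periodic up to a twist by $\pi_2E$. Such a complex is the same thing as a differential graded $P$-module, and the tensor product is formed over $P$ \cite[Section 2]{BR11}. Thus
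\[
\Fr_{n,p}=\Mod_P(\cD).
\]
For $X\in\Fr_{n,p}$, the homology $H_*X$ is a graded $E_*E$-comodule, and $\Hom(\one,X)=\Gamma X$. In particular, $\End(\one)=\Gamma P$ as $\bE_\infty$-rings.

\begin{lem}\label{lem:gamma}
For every $X\in\cD$ there is a natural strongly convergent spectral sequence $H^s(H_tX)\Rightarrow\pi_{t-s}\Gamma X$. The functor $\Gamma$ preserves direct sums, and $\Fr_{n,p}$ is a tensor category.
\end{lem}

\begin{proof}
By (F2), the left exact functor $H^0$ has cohomological dimension at most $d$. The derived functor $\Gamma$ of such a functor takes $a$-connective complexes to $(a-d)$-connective objects, even when the complexes are unbounded \cite[Tag 07K7]{Stacks}. It also preserves $b$-truncated objects. So $\pi_k\Gamma X$ depends only on the truncation of $X$ to the degrees $[k-1,k+d+1]$, and the hypercohomology spectral sequence converges strongly.

Each $H^s$ is computed by the cobar complex and so preserves direct sums. By the spectral sequence, so does $\Gamma$. The unit of $\Fr_{n,p}$ is therefore compact. The dualizable comodules generate the category of comodules \cite[Section 1.4]{Hov04}, so the free $P$-modules on them are compact generators of $\Fr_{n,p}$ that are closed under tensor products.
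\end{proof}

\begin{prop}\label{prop:alg}
There is an equivalence of $\bE_\infty$-rings $\End(\one_{\Fr_{n,p}})\simeq R^{\alg}$.
\end{prop}

\begin{proof}
For a graded $E_*E$-comodule $M$, let $G(M)\in\Gr$ be $\Gamma(M_j[j])$ in weight $j\in\Z$ and zero in all other weights. The functor $G$ is lax symmetric monoidal. The natural map of $\bE_\infty$-rings $\bigoplus G(E_*)\to\Gamma P$ is an equivalence, by Lemma~\ref{lem:gamma}.

Now apply $G$ to the cobar resolution. This resolution is exact and $\Gamma$ preserves limits, so
\[
G(E_*)\simeq\Tot G(E_*(A^\bullet))
\]
in $\CAlg(\Gr)$. The terms of the resolution have no higher cohomology, so $G(E_*(A^\bullet))$ is levelwise pure, and applying $\pi$ to it gives the cosimplicial ring $\pi_*A^\bullet$. The same is true of $\gr\tau_{\ge\star}A^\bullet$. By Lemma~\ref{lem:pure}, these two cosimplicial objects of $\CAlg(\Gr)$ are equivalent. Applying $\bigoplus\Tot$ gives $\Gamma P\simeq R^{\alg}$.
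\end{proof}

\subsection{Invertible objects}
The next result is due to Hovey and Sadofsky \cite{HSa99} for $\Sp_{n,p}$, and to Heard \cite{Hea22} for $\Fr_{n,p}$. The proof follows the strategy of Hovey and Sadofsky and treats both cases at once.

\begin{prop}\label{prop:pic}
Every invertible object of $\Sp_{n,p}$ or of $\Fr_{n,p}$ is a shift of the unit.
\end{prop}

\begin{proof}
Let $X$ be invertible, and let $M$ be the graded comodule $E_*X$ or $H_*X$, respectively. The functor $E\otimes-$ from $\Sp_{n,p}$ to $E$-modules is symmetric monoidal. So is the functor from $\Fr_{n,p}$ to the derived category of differential graded $E_*$-modules that forgets the coaction. Applying (F4) to $E$, or to the $\bE_\infty$-ring underlying the differential graded algebra $E_*$, shows that $M$ is free of rank one over $E_*$.

We claim that $M$ has a primitive generator. Rationally, $E_*E$ becomes $(E_*\otimes\Q)\otimes_\Q(E_*\otimes\Q)$, so $M\otimes\Q$ is a descent datum for $\Q\to E_*\otimes\Q$. By faithfully flat descent, $M\otimes\Q=M[1/p]$ is generated by a homogeneous primitive element $x$. This proves the claim for $n=0$. For $n\ge1$, write $x=fm$, where $m$ generates $M$ and $f$ is a unit of $E_0[1/p]$. Since $p$ is a prime element of the Noetherian domain $E_0$, the element $f$ is $p^a$ times a unit of $E_0$ for some $a\in\Z$. Thus $p^{-a}x$ generates $M$. It is primitive because $E_*E\otimes_{E_*}M$ is torsion-free.

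It follows that $M$ is a shift of $E_*$ as a comodule. By (F1) or Lemma~\ref{lem:gamma}, there is a spectral sequence
\[
H^s(M_t)\Rightarrow\pi_{t-s}\Hom(\one,X).
\]
Its $E_2$-page is a shift of $H^{*,*}$, so it collapses, as in the proof of Lemma~\ref{lem:window}. The primitive generator is therefore realized by a map $\Sigma^k\one\to X$. This map is an isomorphism on $E_*$ or on $H_*$, respectively, and hence an equivalence.
\end{proof}

\subsection{The proof of the main result}\label{ssec:main}

\begin{thm}\label{thm:main}
For every $n\ge0$ and every non-principal ultrafilter $\cF$ on the set of primes, there is a symmetric monoidal equivalence of compactly generated $\Q$-linear stable $\infty$-categories
\[
\PP{\Pic}\Sp_{n,p}\simeq\PP{\Pic}\Fr_{n,p}.
\]
\end{thm}

\begin{proof}
As $\cF$ is non-principal, we may discard the finitely many primes with $2p-2\le n^2+n$. For the remaining primes, $A_p^\bullet=E_{n,p}^{\otimes\bullet+1}$ is $(n^2+n,2p-2)$-sparse, so Theorem~\ref{thm:sparse} applies. It provides the middle one of the symmetric monoidal equivalences
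\[
\PP{\Pic}\Sp_{n,p}\simeq\PP{\flat}\Mod_{R_p}\simeq\PP{\flat}\Mod_{R_p^{\alg}}\simeq\PP{\Pic}\Fr_{n,p}.
\]
The outer two come from Lemma~\ref{lem:proto} and Proposition~\ref{prop:pic}, together with \eqref{eq:top} on the left and Proposition~\ref{prop:alg} on the right.

Each prime $\ell$ acts invertibly on $\Sp_{n,p}$ and on $\Fr_{n,p}$ for all $p\ne\ell$. By \eqref{eq:hom}, it acts invertibly on the units of the protoproducts, which are therefore $\Q$-linear. Since $H\Q$ is an idempotent algebra in spectra, the equivalence is automatically $\Q$-linear.
\end{proof}

\begin{rem}
The same proof allows the height $n=n_p$ to vary, provided that $n_p^2/p\to0$ along $\cF$. Put $d=[n_p^2+n_p]\in\Z^\cF$, and let $K\subseteq\Z^\cF$ be the subgroup of elements whose absolute value is at most $N(d+1)$ for some $N\in\Z$. Then $K\cap q\Z^\cF=0$, so in Lemma~\ref{lem:lambda} we may take $\lambda$ to vanish on $K$. In the proof of Theorem~\ref{thm:sparse} we then have $j-t\in K$, and nothing else changes.
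\end{rem}

\end{document}
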